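\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^{n}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\nH}{\nabla_{H}}
\newcommand{\bp}{\bar p}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Best constants on stratified groups]{Best constants in Hardy-Sobolev and Caffarelli-Kohn-Nirenberg inequalities on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constants and all extremal functions for a family of $L^p$-$L^q$ Hardy-Sobolev and Caffarelli-Kohn-Nirenberg inequalities, $q>p$, on stratified Lie groups of arbitrary step. The weights are those of the sharp Hardy inequality, built from the gauge of the fundamental solution. The main tool is a substitute for the P\'olya-Szeg\H{o} principle: for some $q>p$, the $L^q$ means of any function over gauge spheres are majorised by a radial function of no larger energy. With the unweighted gradient this covers $1<p\le2$ on all stratified groups and $1<p<Q$ on groups of Heisenberg type. A restriction on $q$ is necessary: for $p=2$ we show that symmetry breaks near the Sobolev exponent on every non-abelian group, and we locate the transition up to a constant factor. On the Heisenberg group $\Hn$, $n\ge2$, the explicit Hardy-Sobolev constant is sharp for all singularity orders $4/(n+1)\le s<2$, and it is not valid for $s\le1/(n+1)$.
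\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ruzhansky and Yessirkegenov \cite{RY18} established Hardy-Sobolev and Caffarelli-Kohn-Nirenberg inequalities for all positive Rockland operators on graded groups. The constants in these inequalities are unspecified. They also pointed to the reason why exact constants are hard to obtain, namely the lack of rearrangement arguments on stratified groups. The aim of this paper is to provide a replacement for such arguments, for inequalities involving the horizontal gradient $\nH$, and to compute best constants with it.

Throughout, $\G$ is a stratified group of homogeneous dimension $Q\ge3$. Precise definitions are given in Section \ref{SEC:prelim}.

\subsection{Hardy-Sobolev inequalities on stratified groups}

Let $1<p<Q$, and let $d$ be the gauge for which $d^{(p-Q)/(p-1)}$ is a fundamental solution of the $p$-sub-Laplacian. The Hardy inequality
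\begin{equation}\label{Hardy}
\int_\G|\nH f|^p\,dx\ge\Big(\frac{Q-p}{p}\Big)^p\int_\G\frac{|\nH d|^p}{d^p}|f|^p\,dx
\end{equation}
and the sharpness of its constant go back to Garofalo and Lanconelli \cite{GL90} for $p=2$ on the Heisenberg group. We refer to \cite{DA05,Kom06,DGP08} for other groups and exponents.

Much less is known when the exponent $q$ on the right is larger than $p$. The best Sobolev constant for $p=2$ was found by Jerison and Lee \cite{JL88} on the Heisenberg group, see also \cite{FL12}, and by Q.~Yang \cite{Yan24} on groups of Heisenberg type, see also \cite{Yan26}. For $p=1$, a proof of Pansu's conjecture has recently appeared in \cite{CKL26}. For inequalities between Hardy's and Sobolev's, the existence and behaviour of extremals have been studied, for example, in \cite{HN05,Loi23}. We are not aware of any explicit best constant with $q>p>1$ on a non-abelian group which is not of Heisenberg type, nor of one with $p\neq2$ on the Heisenberg group itself. We prove the following.

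\begin{itemize}
\item ({\bf Sharp Hardy-Sobolev inequalities}) Let $\G$ be any stratified group and $1<p\le2$, or let $\G$ be of Heisenberg type and $1<p<Q$. There is $s_0<p$ such that for $s_0\le s<p$ and $q=p(Q-s)/(Q-p)$ we have
\begin{equation}\label{HS}
\int_\G|\nH f|^p\,dx\ge S\Big(\int_\G\frac{|\nH d|^p}{d^s}|f|^q\,dx\Big)^{p/q}
\end{equation}
with the best constant
$$S=(Q-s)\Big(\frac{Q-p}{p-1}\Big)^{p-1}\Big[\frac{\omega(p-1)}{p-s}\,B\Big(\frac{(Q-s)(p-1)}{p-s},\frac{Q-s}{p-s}\Big)\Big]^{\frac{p-s}{Q-s}}.$$
Here $B$ is the Beta function and $\omega=Q\int_{d<1}|\nH d|^p\,dx$. The extremals are exactly the multiples of the dilates of
$$\big(1+d^{\frac{p-s}{p-1}}\big)^{-\frac{Q-p}{p-s}}.$$
\end{itemize}
Thus the group enters only through $Q$ and $\omega$. Theorem \ref{CKN_thm} contains \eqref{HS} and its Caffarelli-Kohn-Nirenberg version, with a power of $d$ in front of the gradient. It also covers $p>2$ on all stratified groups, at the price of an angular weight in the energy.

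\subsection{Symmetrisation on stratified groups}

For the rearrangement with respect to a gauge, the P\'olya-Szeg\H{o} inequality is available only up to a constant \cite{MV18}, which is not enough for best constants. We give up equimeasurability and keep the constant one. On the gauge spheres $\{d=r\}$ we use the probability measures induced by $|\nH d|^p\,dx$.

\begin{itemize}
\item ({\bf Symmetrisation with constant one}) For $\G$ and $p$ as above, there is $q_0>p$ with the following property. For every $f$ there is a non-increasing function $f^\star$ of $d$ which majorises the $L^{q_0}$ mean of $f$ on every gauge sphere and satisfies
$$\int_\G|\nH f^\star|^p\,dx\le\int_\G|\nH f|^p\,dx,$$
with equality only if $|f|=f^\star$.
\end{itemize}
This is Theorem \ref{sym_thm}. For $q_0=p$ the statement would follow from Jensen's inequality, and it would only give \eqref{Hardy}. The point is that the exponent can be raised at no cost. Consequently, for $p\le q\le q_0$ and \emph{every} weight of the form $w(d)|\nH d|^p$, the best constant is that of a one-dimensional integral Hardy inequality (Corollary \ref{weights_cor}).

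\subsection{Caffarelli-Kohn-Nirenberg inequalities and symmetry breaking}

Let $p=2$, $k>0$ and $2<q\le2^*:=2Q/(Q-2)$. Consider
\begin{equation}\label{CKN2}
\int_\G d^{k+2-Q}|\nH f|^2\,dx\ge S\Big(\int_\G d^{\frac{kq}2-Q}|\nH d|^2|f|^q\,dx\Big)^{2/q}.
\end{equation}
On $\R^Q$ this is the inequality of \cite{CKN84}. There, radial functions are optimal exactly when $(q^2-4)k^2\le16(Q-1)$. The necessity of this condition is due to Felli and Schneider \cite{FS03}, and its sufficiency to Dolbeault, Esteban and Loss \cite{DEL16}. See \cite{DELT09,DEL12} for earlier results and \cite{FLZ26} for $p\ne2$. We show that the symmetry range has the same shape, up to a constant factor, on every stratified group (Theorem \ref{FS_thm}).

\begin{itemize}
\item ({\bf Symmetry range}) There is $c(\G)>0$ such that the extremals of \eqref{CKN2} are radial and explicit if $(q^2-4)k^2\le c(\G)$.
\item ({\bf Symmetry breaking}) There is $\lambda(\G)\le Q-1$ such that radial functions are not optimal if $(q^2-4)k^2>16\lambda(\G)$. We have $\lambda(\G)<Q-1$ unless $\G$ is abelian.
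\end{itemize}
In particular, for $p=2$ the constant in \eqref{HS} is valid for all $0\le s<2$ only in the Euclidean case.

\subsection{The Heisenberg group}

On $\Hn$ the gauge is the Kor\'anyi norm $d=(|z|^4+t^2)^{1/4}$, and for $p=2$ we obtain explicit ranges (Theorem \ref{Heis_thm} and Corollary \ref{Heis_cor}).

\begin{itemize}
\item ({\bf Sharp Hardy-Sobolev inequalities on $\Hn$}) Let $p=2$. Inequality \eqref{HS} holds with the stated constant and extremals for $4/(n+1)\le s<2$ if $n\ge2$, and for $3/2\le s<2$ if $n=1$. It fails with this constant for $0\le s\le1/(n+1)$.
\item ({\bf Symmetry threshold on $\Hn$}) For $n\ge2$ and $q\le2+4/(Q+1)$, the value of $k^2$ at which symmetry is lost in \eqref{CKN2} is determined up to a factor $1+O(1/n)$.
\end{itemize}
We do not determine the exact threshold, and on a general group our $s_0$ is not explicit.

The proof of the symmetrisation theorem combines Picone's identity \cite{AH98} and the least concave majorant, familiar from one-dimensional Hardy inequalities \cite{Sin94}, with a new trace inequality on gauge spheres whose constant is $O(q-p)$. In the Euclidean case with $p=2$, symmetry for $q$ near $2$ was obtained by compactness in \cite{DELT09}. On $\Hn$ we adapt the method of \cite{DEL12}, which applies a one-dimensional inequality along rays and then a Sobolev inequality on the sphere. Here the rays become horizontal spirals (compare \cite{BT02}), and the gauge sphere has to be sliced into CR spheres.

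The paper is arranged as follows. Section \ref{SEC:prelim} fixes the setting and collects the results we quote. Section \ref{SEC:trace} contains the trace inequalities, and Section \ref{SEC:sym} the symmetrisation theorem and the best constants. Symmetry breaking is discussed in Section \ref{SEC:FS}, and the Heisenberg group in Section \ref{SEC:Heis}.

\section{Preliminaries}\label{SEC:prelim}

We use exponential coordinates $x=(z,x'')$ on $\G$, where $z$ is the first stratum component. We write $\delta_r$ for the dilations, $\nH=(X_1,\dots,X_N)$, and $W^{1,p}$ for the horizontal Sobolev spaces. Balls are Carnot-Carath\'eodory balls, and functions are real-valued. Since $Q\ge3$, we have $N\ge2$, so $\G\setminus\{0\}$ and $\{z\ne0\}$ are connected.

We treat three cases at once, each with an exponent $m$:
\begin{itemize}
\item[(A)] $\G$ is arbitrary, $1<p\le2$, and $m=p$;
\item[(B)] $\G$ is of Heisenberg type, $p>2$, and $m=p$;
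\item[(C)] $\G$ is arbitrary, $p>2$, and $m=2$.
\end{itemize}
The \emph{gauge} $d$ is a positive continuous function in $W^{1,m}_{loc}(\G\setminus\{0\})$, homogeneous of degree one, such that
\begin{equation}\label{gauge}
\operatorname{div}_H\big(d^{1-Q}|\nH d|^{m-2}\nH d\big)=0\quad\text{in }\G\setminus\{0\}.
\end{equation}
For $m<Q$ this says that $d^{(m-Q)/(m-1)}$ is $m$-harmonic away from $0$.

For $m=2$ the gauge comes from Folland's fundamental solution \cite{Fol75} and is smooth. In this case $\nH d\neq0$ almost everywhere. Indeed, at almost every point of $\{\nH d=0\}$ all iterated horizontal derivatives of $d$ vanish, hence so does its differential, which homogeneity forbids. On groups of Heisenberg type, Kaplan's norm satisfies \eqref{gauge} for every $m$, and $|\nH d|=|z|/d$, see \cite{CDG96}. For $m<2$ on a general group, see \cite{CDG96,DGP08} for the fundamental solution and \cite[Theorem 1.1]{Uni26} for its uniqueness and homogeneity.

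Put $\tau=\log d$, $\bp=\min(p,2)$, and
$$d\nu=|\nH d|^{m-p}d^{p-Q}dx,\qquad d\bar\nu=|\nH\tau|^{p-\bp}d\nu,\qquad d\mu=|\nH\tau|^pd\nu=|\nH\tau|^{\bp}d\bar\nu.$$
Thus $d\mu=|\nH d|^md^{-Q}dx$. On compact subsets of $\G\setminus\{0\}$, the measure $\bar\nu$ is comparable to $dx$ in cases (A) and (C), and to $|z|^{p-2}dx$ in case (B). For $k>0$ we define the energy
$$E_k(f)=\int_\G e^{k\tau}|\nH f|^p\,d\nu=\int_\G|\nH d|^{m-p}d^{k+p-Q}|\nH f|^p\,dx.$$
In cases (A) and (B), $E_{Q-p}$ is the unweighted energy. Let $\D_k$ be the set of $f\in W^{1,p}_{loc}(\G\setminus\{0\})$ with $E_k(f)+\int e^{k\tau}|f|^pd\mu<\infty$. It contains every $f\in C_0^\infty(\G)$ of finite energy.

By polar coordinates there are probability measures on the spheres $\{\tau=t\}$, dilates of one another, whose means $\av{\cdot}_t$ satisfy
$$\int_\G H\,d\mu=\omega\int_\R\av H_t\,dt,\qquad\omega=Q\int_{d<1}|\nH d|^m\,dx.$$
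The vector field in \eqref{gauge} is $|\nH\tau|^{p-2}\nH\tau$ times the density of $\nu$. Testing \eqref{gauge} with $\chi(\tau)H$, $\chi\in C_0^\infty(\R)$, gives the \emph{flux identity}
\begin{equation}\label{flux}
\frac d{dt}\av H_t=\Big\langle\frac{\nH H\cdot\nH\tau}{|\nH\tau|^2}\Big\rangle_t
\end{equation}
in the sense of distributions. It holds for bounded $H\in W^{1,\bp}_{loc}$. By truncation it holds for $H=|F|^r$, with $F\in W^{1,\bp}_{loc}$ and $r\ge1$, whenever $H$ and $|\nH H|/|\nH\tau|$ are locally $\mu$-integrable.

We will use the following three known results. For $1<p<q$ and $k>0$, let
\begin{equation}\label{const}
\begin{gathered}
\alpha=\frac{k(q-p)}{p(p-1)},\\
S_{k,q}=\frac{kq}p\Big(\frac k{p-1}\Big)^{p-1}\Big[\frac\omega\alpha B\Big(\frac{q(p-1)}{q-p},\frac q{q-p}\Big)\Big]^{1-\frac pq}.
\end{gathered}
\end{equation}

\begin{thm}[Bliss \cite{Bli30}]\label{Bliss}
If $g$ is locally absolutely continuous on $\R$ and $g(+\infty)=0$, then
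$$\omega\int_\R e^{kt}|g'|^p\,dt\ge S_{k,q}\Big(\omega\int_\R e^{kqt/p}|g|^q\,dt\Big)^{p/q}.$$
When the left side is finite, equality holds exactly for the multiples of the translates of $(1+e^{\alpha t})^{-p/(q-p)}$.
\end{thm}

\begin{thm}[{Ricard and Xu \cite[Theorem 1]{RX16}}]\label{RX}
If $P$ is a conditional expectation and $b\ge2$, then $\|v\|_b^2\le\|Pv\|_b^2+(b-1)\|v-Pv\|_b^2$.
\end{thm}

\begin{thm}\label{spheres}
Let $n\ge2$, and equip spheres with their invariant probability measures.
\begin{itemize}
\item[(i)] {\rm(\cite{BV91,Bec93})} On $\mathbb S^{n+1}$, for $2\le b\le2+\frac4{n-1}$,
$$\|v\|_b^2\le\|v\|_2^2+\tfrac{b-2}{n+1}\|\nabla v\|_2^2.$$
\item[(ii)] {\rm(\cite{JL88}, \cite[Corollary 2.3]{FL12})} On $\mathbb S^{2n-1}\subset\mathbb C^n$, let $\nabla_b$ be the part of the gradient orthogonal to the Hopf circles. For $2\le b\le2+\frac2{n-1}$,
$$\|v\|_b^2\le\|v\|_2^2+\tfrac{b-2}{2(n-1)}\|\nabla_bv\|_2^2.$$
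\end{itemize}
\end{thm}

We end this section with local inequalities for the pair $(\mu,\bar\nu)$. Unless stated otherwise, constants depend only on $\G$, $p$ and $d$.

\begin{lem}\label{local_lem}
There are $\rho>\bp$ and $\ell>3$ such that for $F\in W^{1,\bp}_{loc}(\G\setminus\{0\})$ the following hold.
\begin{itemize}
\item[(a)] If $F$ is supported in a compact set $K\subset\G\setminus\{0\}$, then
$$\|F\|_{L^\rho(\mu)}\le C_K\|\nH F\|_{L^{\bp}(\bar\nu)}.$$
\item[(b)] $\displaystyle\inf_{c\in\R}\|F-c\|_{L^\rho(\{|\tau|<1\},\mu)}\le C\|\nH F\|_{L^{\bp}(\{|\tau|<\ell\},\bar\nu)}$.
\end{itemize}
If $m=2$ we can take $\rho=2^*$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{local_lem}]
(a) We may assume $F$ smooth. If $m=2$, then $\mu\le C_K\,dx$ on $K$, and (a) is the Sobolev inequality.

Let $m=p<2$. Since $p$-harmonic functions are H\"older continuous \cite{CDG93}, Caccioppoli's inequality gives
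$$\mu(B(x,r)\cap K)\le C_Kr^{Q-p+p\eta}$$
for some $\eta\in(0,1)$. Let $M_j$ be the averaging operator over balls of radius $2^{-j}$. By Fubini's theorem it maps $L^p(dx)$ to $L^p(K,\mu)$ with norm $O(2^{j(1-\eta)})$, and it maps $L^p(dx)$ to $L^\infty$ with norm $O(2^{jQ/p})$. For $\rho>p$ close to $p$, its norm into $L^\rho(K,\mu)$ is therefore $O(2^{j(1-\eta/2)})$. The pointwise bound $|F|\le C\sum_{j\ge j_K}2^{-j}M_j|\nH F|$ on $K$ now gives (a).

In case (B) we have $\partial_{|z|}F=\frac z{|z|}\cdot\nH F$. Hardy's inequality along rays in $z$ gives, for each $x''$,
\begin{equation}\label{rays}
\int|z|^{p-4}F^2\,dz\le C\int|z|^{p-2}|\nH F|^2\,dz,
\end{equation}
because $p-4+N>0$. So the Sobolev inequality applies to $|z|^{(p-2)/2}F$. Since $\mu\le C_K|z|^pdx$ on $K$, we obtain (a) with $\rho=\min(2^*,2p/(p-2))$.

(b) By (a) and a smooth cut-off, it suffices to bound the norm of $F-c$ in $L^{\bp}(\{|\tau|<2\},\bar\nu)$. In cases (A) and (C), cover $\{|\tau|\le2\}$ by a connected finite union of balls which is relatively compact in $\G\setminus\{0\}$. Take $\ell$ so large that this union lies in $\{|\tau|<\ell\}$, and chain the Poincar\'e inequalities \cite{Jer86} on these balls.

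In case (B), the same argument, with balls away from $\{z=0\}$, controls $F-c$ on $\{|\tau|\le3,\ |z|\ge\varepsilon\}$. Fix $\varepsilon$ so small that every disc $\{|z|\le2\varepsilon\}\times\{x''\}$ which meets $\{|\tau|<2\}$ lies in $\{|\tau|<3\}$. On these discs apply \eqref{rays} to $F-c$ times a cut-off in $z$ equal to $1$ for $|z|\le\varepsilon$. This controls the remaining part.
\end{proof}

\section{Trace inequalities on gauge spheres}\label{SEC:trace}

In this section we control a function on a gauge sphere by its gradient on \emph{one side} of the sphere. This will be essential for $p>2$. No regularity of the spheres is needed, because \eqref{flux} takes its place. Let $A=\{|\tau|<\ell\}$.

\begin{lem}\label{trace_lem}
There is $r>\bp$ such that for $F\in W^{1,\bp}_{loc}(\G\setminus\{0\})$ and $\bp\le r'\le r$ the function $t\mapsto\av{|F|^{r'}}_t$ is locally absolutely continuous. If $0$ is a $\mu$-median of $F$ on $A$, then
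\begin{equation}\label{trace}
\sup_{|t|\le\ell}\av{|F|^r}_t^{1/r}\le C\|\nH F\|_{L^{\bp}(A,\bar\nu)}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{trace_lem}]
H\"older's inequality gives, on any set,
\begin{equation}\label{Hold}
\int|F|^{r'-1}\frac{|\nH F|}{|\nH\tau|}\,d\mu\le\|F\|_{L^{(r'-1)\bp'}(\mu)}^{r'-1}\|\nH F\|_{L^{\bp}(\bar\nu)}.
\end{equation}
By Lemma \ref{local_lem}, $F\in L^\rho_{loc}(\mu)$. So the first claim follows from \eqref{flux} as long as $r\le1+\rho/\bp'$.

Let $M=\|\nH F\|_{L^{\bp}(A,\bar\nu)}$, let $c$ attain the infimum in Lemma \ref{local_lem}(b), and put $h(t)=\av{|F-c|^{\bp}}_t^{1/\bp}$. By \eqref{flux},
$$|h'(t)|^{\bp}\le\big\langle|\nH F|^{\bp}|\nH\tau|^{-\bp}\big\rangle_t,$$
so the oscillation of $h$ on $[-\ell,\ell]$ is at most $CM$. By Lemma \ref{local_lem}(b), $h\le CM$ on this interval. Since $0$ is a median, $|c|\le CM$. Hence
$$\sup_{|t|\le\ell}\av{|F|^{\bp}}_t\le CM^{\bp}.$$
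Applying Lemma \ref{local_lem}(a) to $(\ell-|\tau|)_+F$, we get
$$\int_{-\ell}^\ell(\ell-|t|)^\rho\av{|F|^\rho}_t\,dt\le CM^\rho.$$
Define $\sigma\in(\bp,\rho)$ by $1/\sigma=(1-\theta)/\bp+\theta/\rho$. We interpolate on each sphere and then use H\"older's inequality in $t$ to obtain
$$\int_{-\ell}^\ell\av{|F|^\sigma}_t\,dt\le CM^{\sigma(1-\theta)}\int_{-\ell}^\ell\av{|F|^\rho}_t^{\sigma\theta/\rho}dt\le CM^\sigma,$$
provided $\theta>0$ is so small that $\sigma\theta\rho/(\rho-\sigma\theta)<1$. Put $r=1+\sigma/\bp'$, so that $\bp<r\le\sigma$. By \eqref{flux} and \eqref{Hold}, both the integral and the total variation of $\av{|F|^r}_t$ on $[-\ell,\ell]$ are at most $CM^r$. This gives \eqref{trace}.
\end{proof}

For $v\ge0$ we set
$$J(v)=\big(v|\nH\tau|+|\nH v|\big)^{p-2}|\nH v|^2,$$
with $J(v)=0$ where $\nH v=0$.

\begin{prop}\label{Beck_prop}
Let $q_1=pr/\bp>p$. For all $0\le v\in W^{1,p}_{loc}(\G\setminus\{0\})$, $p<q\le q_1$ and $t\in\R$ we have
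\begin{equation}\label{Beck}
\av{v^q}_t^{p/q}-\av{v^p}_t\le C(q-p)\int_{t<\tau<t+2\ell}J(v)\,d\nu.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Beck_prop}]
Both means are continuous in $t$, by Lemma \ref{trace_lem} applied to $v^{p/\bp}$. After a dilation, it thus suffices to bound the left side, for almost every $|t|<\ell$, by $C(q-p)\int_AJ(v)\,d\nu$.

Put $w=v^{p/2}$, $b=2q/p$ and $b_1=2q_1/p$, and let $c\ge0$ be a $\mu$-median of $w$ on $A$. Consider norms on a fixed sphere. By interpolation,
$$\|w\|_b^2\le(1-\theta)\|w\|_2^2+\theta\|w\|_{b_1}^2,\qquad\theta\le C(b-2).$$
Theorem \ref{RX}, with $P$ the mean value, gives $\|w\|_{b_1}^2\le\|w\|_2^2+4(b_1-1)\|w-c\|_{b_1}^2$. So it remains to prove
\begin{equation}\label{goal}
\av{|w-c|^{b_1}}_t^{2/b_1}\le C\int_AJ(v)\,d\nu.
\end{equation}

{\bf Case $p\ge2$.} Here $b_1=r$ and $|\nH w|^2d\bar\nu\le CJ(v)\,d\nu$. So \eqref{goal} is \eqref{trace} for $F=w-c$.

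{\bf Case $p<2$.} Let $\tilde w=\max(w,c/2)$ and $F=|\tilde w-c|^{2/p}\operatorname{sgn}(\tilde w-c)$. Then $F$ is a Lipschitz function of $v$ with median $0$, and $|w-c|\le2|F|^{p/2}$. The gradient of $F$ vanishes on $\{w\le c/2\}$, while on $\{w>c/2\}$
$$|\nH F|^p=\kappa^{2-p}|\nH v|^p,\qquad\kappa=|w-c|/w\le1.$$
Let $\varepsilon>0$. Where $|\nH v|\le\varepsilon\kappa v|\nH\tau|$, this is at most $\varepsilon^p|F|^p|\nH\tau|^p$. Elsewhere we have $\kappa(v|\nH\tau|+|\nH v|)\le(1+1/\varepsilon)|\nH v|$. Therefore
$$\int_A|\nH F|^pd\nu\le\varepsilon^p\int_A|F|^pd\mu+(1+1/\varepsilon)^{2-p}\int_AJ(v)\,d\nu.$$
For small $\varepsilon$, \eqref{trace} allows us to absorb the first term on the right. Since $b_1p/2=r$, another application of \eqref{trace} gives \eqref{goal}.
\end{proof}

\section{Symmetrisation and best constants on stratified groups}\label{SEC:sym}

We can now state the main result.

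\begin{thm}\label{sym_thm}
Let $\G$, $p$ and $d$ be as in {\rm(A)}, {\rm(B)} or {\rm(C)}, and let $k_0>0$. There is $q_0>p$ such that the following holds for $0<k\le k_0$. For every $f\in\D_k$ there is a non-increasing, locally Lipschitz function $g$ on $\R$ with $g(+\infty)=0$ such that
$$\av{|f|^{q_0}}_t^{1/q_0}\le g(t)\quad\text{for all }t\in\R,$$
and $f^\star:=g(\log d)$ satisfies
\begin{equation}\label{PS}
E_k(f^\star)\le E_k(f).
\end{equation}
Equality in \eqref{PS} holds only if $|f|=f^\star$.
\end{thm}

\begin{rem}
The proof uses the cases (A), (B) and (C) only through Lemma \ref{local_lem} and the local integrability needed for \eqref{flux}. We do not know whether that lemma holds for $m=p>2$ on every stratified group, since the weight $|\nH d|^{p-2}$ degenerates on a set about which little is known.
\end{rem}

\begin{proof}[Proof of Theorem \ref{sym_thm}]
Let $u=|f|\not\equiv0$, let $p<q\le q_1$, and put $W(t)=\av{u^q}_t^{1/q}$. Lemma \ref{trace_lem}, applied to $u^{p/\bp}$ minus its median, shows that $W$ is continuous and that
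$$W(t)^p\le C\int_{t<\tau<t+2\ell}\big(u^p\,d\mu+|\nH u|^p\,d\nu\big).$$
Hence $e^{kt}W(t)^p\to0$ as $|t|\to\infty$.

{\bf Step 1: construction of $g$.} Put $a_0=k/(p-1)$ and $y=e^{-a_0t}$. Then $W\le Cy^{1/p'}$, with $C$ depending on $f$. Let $g$ be the least concave majorant of $W$ as a function of $y\in(0,\infty)$. It is positive, non-decreasing in $y$, bounded by $Cy^{1/p'}$, and affine on each component of $\{g>W\}$. We regard $g$ as a function of $t$ and set
$$a=-g'/g,\qquad h=e^{kt}|g'|^{p-1}=\Big(a_0\frac{dg}{dy}\Big)^{p-1}.$$
By concavity, $0\le a\le a_0$ and $h$ is non-decreasing in $t$. Moreover, $g(+\infty)=h(-\infty)=0$, and the measure $dh$ is carried by $\{g=W\}$. Tonelli's theorem gives
\begin{equation}\label{Eg}
E_k(f^\star)=\omega\int h|g'|\,dt=\omega\int g\,dh,
\end{equation}
where the integrals may a priori be infinite.

{\bf Step 2: Picone's identity.} Put $v=u/g(\tau)$, $\xi=-a(\tau)u\nH\tau$ and $\eta=g(\tau)\nH v$, so that $\nH u=\xi+\eta$. Let
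\begin{align*}
R&=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta\\
&=|\nH u|^p+p(au)^{p-1}|\nH\tau|^{p-2}\nH\tau\cdot\nH u+(p-1)(au)^p|\nH\tau|^p.
\end{align*}
Each term in the second line is integrable against $e^{k\tau}d\nu$, because $a$ is bounded and $f\in\D_k$. By \eqref{flux}, the middle term contributes $\omega\int hg^{1-p}\frac d{dt}\av{u^p}_t\,dt$. We integrate by parts, using
$$d(hg^{1-p})=g^{1-p}dh+(p-1)e^{kt}a^p\,dt.$$
The boundary terms vanish since $hg^{1-p}\av{u^p}_t\le a_0^{p-1}e^{kt}W^p$. We obtain
\begin{equation}\label{Picone}
\int e^{k\tau}R\,d\nu=E_k(f)-\omega\int\av{v^p}_t\,g\,dh.
\end{equation}
On the support of $dh$ we have $\av{v^q}_t=1$. So \eqref{Eg} and \eqref{Picone} give
\begin{equation}\label{balance}
E_k(f^\star)=E_k(f)-\int e^{k\tau}R\,d\nu+\omega\int\big(\av{v^q}_t^{p/q}-\av{v^p}_t\big)\,g\,dh.
\end{equation}

{\bf Step 3: absorption.} From now on constants may depend on $k_0$. The elementary inequality $R\ge c(|\xi|+|\eta|)^{p-2}|\eta|^2$ and the bound $0\le a\le a_0$ imply, for every $p>1$,
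$$e^{k\tau}R\ge c\,e^{k\tau}g^pa^{p-1}J(v)=c\,g(\tau)h(\tau)J(v).$$
On the other hand, since $a\le a_0$, $h\ge0$ and $h$ is non-decreasing,
$$\int_{(t-2\ell,t)}g\,dh\le e^{2\ell a_0}g(t)h(t).$$
By Proposition \ref{Beck_prop} and Tonelli's theorem, the last term of \eqref{balance} is thus at most
$$C(q-p)\int g(\tau)h(\tau)J(v)\,d\nu\le C'(q-p)\int e^{k\tau}R\,d\nu.$$
Choose $q=q_0\in(p,q_1]$ with $C'(q_0-p)\le1/2$. Then
$$E_k(f^\star)\le E_k(f)-\frac12\int e^{k\tau}R\,d\nu,$$
which proves \eqref{PS}. If equality holds in \eqref{PS}, then $R=0$, so $\eta=0$ and $v$ is constant. This constant is $1$, because $\av{v^q}_t=1$ on the support of $dh$, which is not empty.
\end{proof}

Spherical $L^q$ means increase with $q$, so we have at once the following.

\begin{cor}\label{weights_cor}
Let $0<k\le k_0$, $p\le q\le q_0$, and let $w\ge0$ be any measurable function on $(0,\infty)$. Then the best constant in
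$$\Big(\int_\G w(d)|\nH d|^m|f|^q\,dx\Big)^{p/q}\le C\,E_k(f),\qquad f\in\D_k,$$
is the same as for non-increasing functions of $d$.
\end{cor}

\begin{thm}\label{CKN_thm}
Let $\G$, $p$ and $d$ be as in {\rm(A)}, {\rm(B)} or {\rm(C)}, let $0<k\le k_0$ and $p<q\le q_0$. Then for all $f\in\D_k$ we have
\begin{equation}\label{CKN}
\int_\G|\nH d|^{m-p}d^{k+p-Q}|\nH f|^p\,dx\ge S_{k,q}\Big(\int_\G|\nH d|^md^{\frac{kq}p-Q}|f|^q\,dx\Big)^{p/q},
\end{equation}
with $S_{k,q}$ and $\alpha$ as in \eqref{const}. Equality holds if and only if
\begin{equation}\label{extr}
f=c\,(1+\beta d^\alpha)^{-\frac p{q-p}},\qquad c\in\R,\ \beta>0.
\end{equation}
\end{thm}

\begin{rem}
For $m=p<Q$ and $k=Q-p$ this is \eqref{HS}, with $s=Q-kq/p$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{CKN_thm}]
Passing from $f$ to $f^\star$ does not increase the left side of \eqref{CKN} and does not decrease the right side. So \eqref{CKN} follows from Theorem \ref{Bliss}, and the functions \eqref{extr}, which lie in $\D_k$, give equality. Conversely, equality forces $|f|=f^\star$, with $f^\star$ of the form \eqref{extr}. If $f\not\equiv0$, then $f/f^\star$ is a Sobolev function with values $\pm1$ on the connected set $\G\setminus\{0\}$, so it is constant.
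\end{proof}

\section{Symmetry and symmetry breaking for \texorpdfstring{$p=2$}{p=2}}\label{SEC:FS}

From now on $p=m=2$ and $2<q\le2^*$. We say that \emph{symmetry holds} at $(k,q)$ if \eqref{CKN} is true with equality only for the functions \eqref{extr}. We say that \emph{symmetry breaks} if \eqref{CKN} is false, in which case no radial function is extremal. Define
$$\lambda(\G)=\inf_\chi\frac{\int_{0<\tau<1}|\nH\chi|^2d\nu}{\int_{0<\tau<1}\chi^2d\mu},$$
where $\chi\not\equiv0$ is smooth on $\G\setminus\{0\}$, homogeneous of degree zero, and has zero spherical mean.

\begin{thm}\label{FS_thm}
Let $\G$ be a stratified group, $k>0$ and $2<q\le2^*$.
\begin{itemize}
\item[(i)] There is $c(\G)>0$ such that symmetry holds if $(q^2-4)k^2\le c(\G)$.
\item[(ii)] Symmetry breaks if $(q^2-4)k^2>16\lambda(\G)$.
\item[(iii)] We have $\lambda(\G)\le Q-1$, with strict inequality if $\G$ is not abelian.
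\end{itemize}
\end{thm}

\begin{rem}
For $k=Q-2$ and $q=2^*$ we have $(q^2-4)k^2=16(Q-1)$. So on every non-abelian group, \eqref{HS} with $p=2$ fails for small $s$.
\end{rem}

Put $\Lambda=k^2/4$, $v=d^{k/2}f$ and $\E(v)=\int|\nH v|^2d\nu$. Norms are now taken with respect to $\mu$. By \eqref{flux}, $E_k(f)=\E(v)+\Lambda\|v\|_2^2$, so \eqref{CKN} reads
\begin{equation}\label{cyl}
\E(v)+\Lambda\|v\|_2^2\ge S_{k,q}\|v\|_q^2.
\end{equation}
The radial extremals are the multiples of the translates of $U(\tau)$, where
$$-U''+\Lambda U=U^{q-1},\qquad U(t)^{q-2}=\tfrac{q\Lambda}2\cosh^{-2}\big(\tfrac{q-2}2\sqrt\Lambda\,t\big),$$
and $S_{k,q}=\|U\|_q^{q-2}$. Let $\vartheta=1-2/q$. The bound $B(b,\frac12)\le\sqrt{\pi/(b-\frac12)}$, which follows from the log-convexity of $\Gamma$, gives with $b=1/\vartheta$
\begin{equation}\label{Sbound}
S_{k,q}=\frac{q\Lambda}2\Big(\frac{2\omega B(1/\vartheta,1/2)}{(q-2)\sqrt\Lambda}\Big)^\vartheta\le\frac{q\Lambda}2\Big(\omega\sqrt{\frac{2\pi}{(q-2)\Lambda}}\Big)^\vartheta.
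\end{equation}

\begin{lem}\label{crit_lem}
Suppose that
$$(q-1)S_{k,q}\|w\|_q^2<\E(w)+\Lambda\|w\|_2^2$$
for all $w\not\equiv0$ with zero spherical means and finite right side. Then symmetry holds.
\end{lem}

\begin{proof}[Proof of Lemma \ref{crit_lem}]
Write $v=v_0+w$ with $v_0=\av v_\tau$. By \eqref{flux}, $\int\nH v\cdot\nH v_0\,d\nu=\E(v_0)$. Hence the left side of \eqref{cyl} is the sum of the corresponding expressions for $v_0$ and $w$. Apply Theorem \ref{Bliss} to $v_0$, the hypothesis to $w$, and then Theorem \ref{RX}. This gives \eqref{cyl}, with strict inequality unless $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FS_thm}]
(i) Let $w$ have zero spherical means. Then Lemma \ref{local_lem}(b) holds for $w$ with $c=0$, on every dilate of the annulus. Summing over the dilates gives $\|w\|_2^2+\|w\|_{2^*}^2\le C\E(w)$. By interpolation,
$$\|w\|_q^2\le\|w\|_2^2+\tfrac12Q\vartheta\|w\|_{2^*}^2.$$
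Let $\varepsilon=(q-2)\Lambda\le1$, so that $\vartheta\Lambda\le\varepsilon$. By \eqref{Sbound},
$$(q-1)S_{k,q}\le\Lambda(C/\sqrt\varepsilon)^\vartheta\le\Lambda+C\vartheta\Lambda/\sqrt\varepsilon\le\Lambda+C\sqrt\varepsilon.$$
Therefore $(q-1)S_{k,q}\|w\|_q^2\le\Lambda\|w\|_2^2+C\sqrt\varepsilon\,\E(w)$, and Lemma \ref{crit_lem} applies when $\varepsilon$ is small.

(ii) We use the test function of \cite{FS03}. The function $V=U^{q/2}$ satisfies
$$-V''+\Lambda V-(q-1)U^{q-2}V=-\tfrac14(q^2-4)\Lambda V.$$
Let $\chi$ be admissible for $\lambda(\G)$, with quotient $\lambda_\chi$, and put $\phi=V(\tau)\chi$. Then $\int U^{q-1}\phi\,d\mu=0$. The mixed term in $\E(\phi)$ vanishes by \eqref{flux}, since $\av{\chi^2}_t$ is constant. So
$$\E(\phi)+\Lambda\|\phi\|_2^2-(q-1)\int U^{q-2}\phi^2d\mu=\Big(\lambda_\chi-\frac{(q^2-4)k^2}{16}\Big)\|\phi\|_2^2.$$
If \eqref{cyl} were true, $U$ would be a minimiser and this second variation would be non-negative.

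(iii) Let $\chi_j=z_j/d$, and let $Lv=d^{Q-2}\operatorname{div}_H(d^{2-Q}\nH v)$ be the operator associated with $\E$. Both $z_j$ and $d^{2-Q}$ are harmonic for the sub-Laplacian, whence
\begin{equation}\label{chi}
-L\chi_j=(Q-1)|\nH\tau|^2\chi_j+Q\,\nH\tau\cdot\nH\chi_j.
\end{equation}
We integrate \eqref{chi} against $d\nu$ and against $\chi_j\,d\nu$ over $\{0<\tau<1\}$. The boundary terms cancel by homogeneity, and the last term drops out by \eqref{flux}. We find that $\chi_j$ has mean zero and quotient $Q-1$.

If $\lambda(\G)=Q-1$, each $\chi_j$ is a minimiser, so $-L\chi_j=(Q-1)|\nH\tau|^2\chi_j$. Then \eqref{chi} gives $\nH\tau\cdot\nH\chi_j=0$ for all $j$, that is, $d\,\nH d=|\nH d|^2z$. Hence $|z||\nH d|=d$ almost everywhere, and by continuity everywhere in $\G\setminus\{0\}$. This is impossible if $\G\setminus\{0\}$ contains a point with $z=0$.
\end{proof}

\section{Explicit ranges on the Heisenberg group}\label{SEC:Heis}

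Let $\Hn=\mathbb C^n\times\R$, with the horizontal fields $\partial_{x_j}+2y_j\partial_t$ and $\partial_{y_j}-2x_j\partial_t$. Then $Q=2n+2$ and $d=(|z|^4+t^2)^{1/4}$. We put
$$\gamma=\frac{q+2}{2(q-2)},$$
so that $\gamma\ge n+2$ means $q\le2+4/(Q+1)$.

\begin{thm}\label{Heis_thm}
Let $\G=\Hn$, $p=2$ and $2<q\le2^*$.
\begin{itemize}
\item[(i)] If $n\ge2$ and $\gamma\ge n+2$, symmetry holds for
\begin{equation}\label{range}
\frac{k^2}4\le(n-1)\Big(\gamma-1-\frac2{\gamma-2}\Big).
\end{equation}
\item[(ii)] We have $\lambda(\Hn)\le2n$. So symmetry breaks for
$$\frac{k^2}4>n\Big(\gamma-1+\frac1{4\gamma}\Big).$$
\end{itemize}
\end{thm}

\begin{cor}\label{Heis_cor}
Let $\G=\Hn$ and $p=2$. Inequality \eqref{HS} holds, with the stated constant and extremals, if $n\ge2$ and $4/(n+1)\le s<2$, or if $n=1$ and $3/2\le s<2$. It fails for $0\le s\le1/(n+1)$.
\end{cor}

We use the coordinates
$$z=e^\tau\sqrt{\cos\varphi}\;e^{-i\varphi/2}\zeta,\qquad t=e^{2\tau}\sin\varphi,\qquad|\varphi|<\pi/2,\quad\zeta\in\mathbb S^{2n-1}.$$
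Let $\Theta$ be the generator of the rotations $z\mapsto e^{i\theta}z$, and let $\varsigma=|z|^2$. Splitting $\nH v$ along $z$, $iz$ and their orthogonal complement, we have
$$|\nH v|^2=4\varsigma\Big(v_\varsigma^2+\Big(v_t-\frac{\Theta v}{2\varsigma}\Big)^2\Big)+\frac{|\nabla_bv|^2}\varsigma.$$
We pass to polar coordinates $\varsigma+it=e^{2\tau+i\varphi}$. The factor $e^{-i\varphi/2}$ turns $2\partial_\varphi-\Theta$ into $2\partial_\varphi$, and we obtain
\begin{equation}\label{polar}
\E(v)=\int\Big((v_\tau-\tan\varphi\,\Theta v)^2+4v_\varphi^2+\frac{|\nabla_bv|^2}{\cos^2\varphi}\Big)d\mu,\qquad d\mu=\omega\,d\tau\,d\varrho\,d\sigma.
\end{equation}
Here $d\varrho=\varrho_0\cos^n\varphi\,d\varphi$ and $d\sigma(\zeta)$ are probability measures, and $\omega=|\mathbb S^{2n-1}|/\varrho_0$.

The following one-dimensional lemma allows us to reassemble the slices $\{\varphi=\mathrm{const}\}$.

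\begin{lem}\label{slice_lem}
Let $n\ge2$, $\gamma\ge n+2$ and $\theta=(\gamma-2)/\gamma$. Let $y,j\ge0$ be functions of $\varphi$ with $\int y^2d\varrho<\infty$ and $D=\int(y')^2d\varrho<\infty$. Then
\begin{equation}\label{slice}
\|y^2(1+j)^\theta\|_{L^{\gamma'}(\varrho)}\le\int y^2\Big(1+\frac{\theta j}{\cos^2\varphi}\Big)d\varrho+\frac{4D}{n(\gamma-1)}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{slice_lem}]
We may assume $\int y^2d\varrho=1$, so that $\bar y=\int y\,d\varrho\le1$. We first show that
\begin{equation}\label{point}
\cos^{2n}\varphi\,\big(y(\varphi)-\bar y\big)^2\le D/n.
\end{equation}
Let $\Phi$ be the distribution function of $\varrho$. Then
$$y(\varphi)-\bar y=\int_{-\pi/2}^\varphi y'\Phi-\int_\varphi^{\pi/2}y'(1-\Phi),$$
so $(y-\bar y)^2\le DT$, where $T$ is the even function
$$T(\varphi)=\int_{-\pi/2}^\varphi\frac{\Phi^2}{\Phi'}+\int_\varphi^{\pi/2}\frac{(1-\Phi)^2}{\Phi'}.$$
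For $\varphi\ge0$, the inequality $\cos(\varphi+\psi)\le\cos\varphi\cos\psi$ for $0\le\psi\le\pi/2-\varphi$ gives $1-\Phi\le\frac12\cos^n\varphi$. Hence
$$T(0)\le\frac1{\varrho_0}\int_0^{\pi/2}(1-\Phi)=\int_0^{\pi/2}\varphi\cos^n\varphi\,d\varphi\le\frac1n.$$
For $\varphi\ge0$ we also have
$$T'=\frac{2\Phi-1}{\Phi'}\le\frac{2\varphi}{\cos^n\varphi}\le\frac1n(\cos^{-2n}\varphi)'.$$
This proves \eqref{point}.

Now put $\varepsilon=1/(\gamma-1)$, so that $\gamma'=1+\varepsilon$ and $\theta\gamma'=1-\varepsilon$. Let $M=\|y^2\|_{L^{\gamma'}(\varrho)}\ge1$. Since $\varrho$ is the law of the latitude on $\mathbb S^{n+1}$, Theorem \ref{spheres}(i) gives
$$M\le1+\frac{2D}{(n+1)(\gamma-1)}.$$
By the concavity of the power $1/\gamma'$ and since $M\ge1$, the left side of \eqref{slice} is at most
$$M+\theta\int y^{2+2\varepsilon}\,\frac{(1+j)^{1-\varepsilon}-1}{1-\varepsilon}\,d\varrho.$$
With $Z=y^2\cos^{2(\gamma-1)}\varphi$, it remains to bound
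$$I=\theta\int\frac{y^2}{\cos^2\varphi}\Big[Z^\varepsilon\,\frac{(1+j)^{1-\varepsilon}-1}{1-\varepsilon}-j\Big]d\varrho.$$
The bracket is non-positive if $Z\le1$. If $Z>1$, it is largest at $j=Z-1$, where it equals
$$\frac{\varepsilon(Z-1)-(Z^\varepsilon-1)}{1-\varepsilon}\le\frac{\varepsilon(Z-1-\log Z)}{1-\varepsilon}\le\frac{2\varepsilon(\sqrt Z-1)^2}{1-\varepsilon}.$$
We have $\theta\varepsilon/(1-\varepsilon)=1/\gamma$. Also $\sqrt Z-1\le\cos^{n+1}\varphi\,(y-\bar y)$, because $\gamma-1\ge n+1$ and $\bar y\le1$. So \eqref{point} gives $I\le2D/(n\gamma)$. Adding the bounds for $M$ and $I$, we obtain \eqref{slice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Heis_thm}]
(i) We divide $\mu$ and $\nu$ by $\omega$. The constant in \eqref{cyl} then becomes the best constant $S(\Lambda)$ in
$$\int_\R\big((g')^2+\Lambda g^2\big)\ge S(\Lambda)\|g\|_{L^q(\R)}^2,$$
and scaling gives $S(\Lambda)=S(1)\Lambda^{(q+2)/(2q)}$. Using this inequality with $\Lambda X^{1/\gamma}$ in place of $\Lambda$, where $X=\int|g|^q$, we get
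\begin{equation}\label{Keller}
S(\Lambda)X\le\int_\R(g')^2+\Lambda X^{1/\gamma}\int_\R g^2.
\end{equation}

Let $\|v\|_q=1$. We apply \eqref{Keller} along the spirals, that is, to
$$g(\tau)=v\big(\tau,\varphi,e^{-i\tau\tan\varphi}\zeta\big),\qquad g'=v_\tau-\tan\varphi\,\Theta v.$$
Put $G(\varphi,\zeta)=\|g\|_{L^2(\R)}$. Rotations preserve $\sigma$, so $\iint X\,d\varrho\,d\sigma=1$. H\"older's inequality then gives
\begin{equation}\label{step1}
S(\Lambda)\le\|v_\tau-\tan\varphi\,\Theta v\|_2^2+\Lambda\|G^2\|_{L^{\gamma'}(\varrho\times\sigma)}.
\end{equation}

Next we fix $\varphi$ and set
$$y^2=\iint v^2\,d\tau\,d\sigma,\qquad K=\iint|\nabla_bv|^2\,d\tau\,d\sigma,\qquad j=\frac K{(n-1)(\gamma-3)y^2},$$
with $j=0$ where $y=0$. Rotations also preserve $|\nabla_b\,\cdot\,|$, so $\int G^2d\sigma=y^2$ and $\int|\nabla_bG|^2d\sigma\le K$. Theorem \ref{spheres}(ii) applies with $b=2+2/(\gamma-3)$, since $\gamma-3\ge n-1$. It gives $\|G\|_{L^b(\sigma)}^2\le y^2(1+j)$. Interpolating with $L^2(\sigma)$, we obtain
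\begin{equation}\label{step2}
\|G^2\|_{L^{\gamma'}(\sigma)}\le y^2(1+j)^\theta,\qquad\theta=(\gamma-2)/\gamma.
\end{equation}

Condition \eqref{range} can be written as $\Lambda\theta\le(n-1)(\gamma-3)$. It implies $\Lambda\theta jy^2\le K$ and $\Lambda\le(n-1)(\gamma-1)$. Moreover, $\int(y')^2d\varrho\le\|v_\varphi\|_2^2$ by the Cauchy-Schwarz inequality. Combining \eqref{step1}, \eqref{step2} and Lemma \ref{slice_lem}, we arrive at
\begin{align*}
S(\Lambda)&\le\|v_\tau-\tan\varphi\,\Theta v\|_2^2+\Lambda\|v\|_2^2+\Big\|\frac{\nabla_bv}{\cos\varphi}\Big\|_2^2+\frac{4(n-1)}n\|v_\varphi\|_2^2\\
&=\E(v)+\Lambda\|v\|_2^2-\frac4n\|v_\varphi\|_2^2.
\end{align*}
This proves \eqref{cyl}.

For an extremal we must have $v_\varphi=0$ and equality in \eqref{slice}. Then $y$ and $j$ are constant, and $(1+j)^\theta\le1+\theta j$ shows that \eqref{slice} is strict unless $j=0$. So $\nabla_bv=0$. As $n\ge2$, the function $v$ depends only on $\tau$, and Theorem \ref{Bliss} identifies it.

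(ii) Take the real or the imaginary part of
$$\chi=\frac{z_1}{(|z|^2-it)^{1/2}}=\sqrt{\cos\varphi}\,\zeta_1.$$
The first two terms in \eqref{polar} each equal $\tan^2\varphi\,|\chi|^2$, and $\int|\nabla_b\zeta_1|^2d\sigma=(2n-2)\int|\zeta_1|^2d\sigma$. The mean of $\tan^2\varphi$ with respect to $\cos^{n+1}\varphi\,d\varphi$ is $1/n$. So the quotient equals
$$\frac2n+(2n-2)\Big(1+\frac1n\Big)=2n.$$
Since $q^2-4=32\gamma/(2\gamma-1)^2$, the second claim follows from Theorem \ref{FS_thm}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Heis_cor}]
Here $k=2n$, $q=2+(2-s)/n$ and $\gamma=\frac12+\frac{2n}{2-s}$. The condition $(q^2-4)k^2>32n$ reads $(2-s)^2>4ns$, and it holds for $s\le1/(n+1)$. This proves the last claim.

{\bf Case $n\ge2$.} If $s\ge4/(n+1)$, then $\gamma\ge n+\frac52+\frac2{n-1}\ge6$. Hence
$$\gamma-1-\frac2{\gamma-2}\ge n+1+\frac2{n-1}>\frac{n^2}{n-1},$$
which gives \eqref{range}.

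{\bf Case $n=1$.} We use Lemma \ref{crit_lem}, with $\Lambda=1$ and $\omega=4\pi$. Let $w$ have zero spherical means. We claim that $\E(w)\ge2\|w\|_2^2$. After the Fourier transform in $\tau$ and $\zeta\in\mathbb S^1$, \eqref{polar} decomposes into the forms
$$\int\big(4|g'|^2+(\xi-l\tan\varphi)^2|g|^2\big)d\varrho,\qquad\xi\in\R,\ l\in\mathbb Z.$$
For $l=0$, $g$ has mean zero, and the form is at least $8\int|g|^2d\varrho$ by the Poincar\'e inequality on $\mathbb S^2$. For $l>0$, put $\eta=l\xi/(l+1)$. Integration by parts gives
\begin{align*}
0&\le\int|2g'+(l\tan\varphi-\eta)g|^2d\varrho\\
&=\int\Big(4|g'|^2+\big((\xi-l\tan\varphi)^2-2l-\xi^2+\eta^2\big)|g|^2\Big)d\varrho.
\end{align*}
The boundary terms vanish along a sequence, because $\int\tan^2\varphi\,|g|^2d\varrho<\infty$. So the form is at least $2l\int|g|^2d\varrho$. The case $l<0$ follows by conjugation, and the claim is proved.

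The Jerison-Lee inequality \cite{JL88,FL12} on $\mathbb H^1$ reads $\int|\nH f|^2dx\ge2\pi\|f\|_{L^4(dx)}^2$. Since $|\nH d|\le1$, it gives $\E(w)+\|w\|_2^2\ge2\pi\|w\|_4^2$. Interpolating with the claim, we get
$$\E(w)+\|w\|_2^2\ge3(2\pi/3)^{2\vartheta}\|w\|_q^2,\qquad\vartheta=1-2/q.$$
For $s\ge3/2$ we have $\vartheta\le1/5$. By \eqref{Sbound}, the hypothesis of Lemma \ref{crit_lem} holds if
$$\frac{1+\vartheta}{(1-\vartheta)^2}\Big(9\sqrt{\frac{1-\vartheta}{\pi\vartheta}}\Big)^\vartheta<3.$$
Both factors are increasing on $(0,1/5]$. At $\vartheta=1/5$ their product is $\frac{15}8(18/\sqrt\pi)^{1/5}$, which is less than $3$ because $18/\sqrt\pi<10.2<(8/5)^5$. This completes the proof.
\end{proof}

\begin{thebibliography}{DELT09}

\bibitem[AH98]{AH98} W.~Allegretto and Y.~X.~Huang. A Picone's identity for the $p$-Laplacian and applications. {\em Nonlinear Anal.}, 32, 1998.

\bibitem[BT02]{BT02} Z.~M.~Balogh and J.~T.~Tyson. Polar coordinates in Carnot groups. {\em Math. Z.}, 241, 2002.

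\bibitem[Bec93]{Bec93} W.~Beckner. Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality. {\em Ann. of Math.}, 138, 1993.

\bibitem[BV91]{BV91} M.-F.~Bidaut-V\'eron and L.~V\'eron. Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations. {\em Invent. Math.}, 106, 1991.

\bibitem[Bli30]{Bli30} G.~A.~Bliss. An integral inequality. {\em J. London Math. Soc.}, 5, 1930.

\bibitem[CKN84]{CKN84} L.~Caffarelli, R.~Kohn and L.~Nirenberg. First order interpolation inequalities with weights. {\em Compositio Math.}, 53, 1984.

\bibitem[CDG93]{CDG93} L.~Capogna, D.~Danielli and N.~Garofalo. An embedding theorem and the Harnack inequality for nonlinear subelliptic equations. {\em Comm. Partial Differential Equations}, 18, 1993.

\bibitem[CDG96]{CDG96} L.~Capogna, D.~Danielli and N.~Garofalo. Capacitary estimates and the local behavior of solutions of nonlinear subelliptic equations. {\em Amer. J. Math.}, 118, 1996.

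\bibitem[CKL26]{CKL26} W.-C.~Chen, W.-T.~Kao and C.-K.~Lien. The isoperimetric inequality in higher-dimensional Heisenberg groups, arXiv:2610.03905; The sharp isoperimetric inequality in the first Heisenberg group, arXiv:2610.07632.

\bibitem[DA05]{DA05} L.~D'Ambrosio. Hardy-type inequalities related to degenerate elliptic differential operators. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 4, 2005.

\bibitem[DGP08]{DGP08} D.~Danielli, N.~Garofalo and N.~C.~Phuc. Inequalities of Hardy-Sobolev type in Carnot-Carath\'eodory spaces. arXiv:0804.2833.

\bibitem[DEL12]{DEL12} J.~Dolbeault, M.~J.~Esteban and M.~Loss. Symmetry of extremals of functional inequalities via spectral estimates for linear operators. {\em J. Math. Phys.}, 53, 2012.

\bibitem[DEL16]{DEL16} J.~Dolbeault, M.~J.~Esteban and M.~Loss. Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces. {\em Invent. Math.}, 206, 2016.

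\bibitem[DELT09]{DELT09} J.~Dolbeault, M.~J.~Esteban, M.~Loss and G.~Tarantello. On the symmetry of extremals for the Caffarelli-Kohn-Nirenberg inequalities. {\em Adv. Nonlinear Stud.}, 9, 2009.

\bibitem[FLZ26]{FLZ26} S.~Fan, G.-D.~Li and J.~Zhang. Symmetry and symmetry breaking for the general-$p$ Caffarelli-Kohn-Nirenberg inequality. arXiv:2611.38792.

\bibitem[FS03]{FS03} V.~Felli and M.~Schneider. Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type. {\em J. Differential Equations}, 191, 2003.

\bibitem[Fol75]{Fol75} G.~B.~Folland. Subelliptic estimates and function spaces on nilpotent Lie groups. {\em Ark. Mat.}, 13, 1975.

\bibitem[FL12]{FL12} R.~L.~Frank and E.~H.~Lieb. Sharp constants in several inequalities on the Heisenberg group. {\em Ann. of Math.}, 176, 2012.

\bibitem[GL90]{GL90} N.~Garofalo and E.~Lanconelli. Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation. {\em Ann. Inst. Fourier}, 40, 1990.

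\bibitem[HN05]{HN05} Y.~Han and P.~Niu. Hardy-Sobolev type inequalities on the H-type group. {\em Manuscripta Math.}, 118, 2005.

\bibitem[Jer86]{Jer86} D.~Jerison. The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. {\em Duke Math. J.}, 53, 1986.

\bibitem[JL88]{JL88} D.~Jerison and J.~M.~Lee. Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem. {\em J. Amer. Math. Soc.}, 1, 1988.

\bibitem[Kom06]{Kom06} I.~Kombe. Hardy, Rellich and uncertainty principle inequalities on Carnot groups. arXiv:math/0611850.

\bibitem[Loi23]{Loi23} A.~Loiudice. Critical problems with Hardy potential on stratified Lie groups. {\em Adv. Differential Equations}, 28, 2023.

\bibitem[MV18]{MV18} J.~J.~Manfredi and V.~N.~Vera De Serio. Rearrangements in Carnot groups. arXiv:1805.10595.

\bibitem[RX16]{RX16} \'E.~Ricard and Q.~Xu. A noncommutative martingale convexity inequality. {\em Ann. Probab.}, 44, 2016.

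\bibitem[RY18]{RY18} M.~Ruzhansky and N.~Yessirkegenov. Hypoelliptic functional inequalities. arXiv:1805.01064.

\bibitem[Sin94]{Sin94} G.~Sinnamon. Spaces defined by the level function and their duals. {\em Studia Math.}, 111, 1994.

\bibitem[Uni26]{Uni26} {\em Uniqueness of the fundamental solution for quasilinear equations of $p$-Laplacian type on Carnot groups.} Preprint, arXiv:2612.06665.

\bibitem[Yan24]{Yan24} Q.~Yang. The optimal constant in the $L^2$ Folland-Stein inequality on the H-type group. {\em J. Funct. Anal.}, 286, 2024.

\bibitem[Yan26]{Yan26} Z.~Yang. Extremals and stability for the Folland-Stein inequality on H-type groups. arXiv:2609.30531.

\end{thebibliography}

\end{document}
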